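\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathsf E}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Gapless Krivine schemes do not attain the Grothendieck constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braverman, Makarychev, Makarychev and Naor proved that Krivine's one-dimensional rounding scheme does not attain the Grothendieck constant $K_G$. We prove the same in every dimension, for all partitions and all mixtures of partitions, provided that the preprocessing series has coefficients of both signs and only finitely many of its odd coefficients vanish. We also show that preprocessing can be dispensed with: sign functions of $k$ Gaussian projections of the original vectors can have an exactly linear correlation if and only if $k\ge 2$, and they then lose only a factor $(1+O(1/k))K_G$.
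\end{abstract}

\subsubsection*{Bibliographical comment}
The Krivine diffusions of Eldan and Naor~\cite{EN19} were motivated by the problem of understanding optimal rounding for the Grothendieck inequality. This note concerns the structure of such rounding. It falls short of determining $K_G$, and it does not improve the known numerical bounds. It also leaves open whether some finite-dimensional scheme outside the hypotheses of Theorem~\ref{thm:gapless} is optimal. The dual functional that we use goes back to~\cite{RS09}, and appears in essentially the present form in~\cite{HJM26}. The kernels in Section~\ref{sec:exact} come from Olkin and Pratt's unbiased estimator of a correlation coefficient~\cite{OP58}, and the idea of composing a Gaussian projection with the Grothendieck inequality itself is due to Naor and Regev~\cite{NR14}.

\section{Introduction}

We write $\gamma_k$ for the standard Gaussian measure on $\R^k$. For $t\in[-1,1]$, a \emph{$t$-correlated pair} is a jointly Gaussian pair $(X,Y)$ with marginals $\gamma_k$ and $\EE[XY^{\mathsf T}]=tI_k$.

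In its dual form, Grothendieck's inequality~\cite{Gro53} says that there is a constant $K$ with the following property. For any finitely many vectors $x_i,y_j$ in the unit ball of a Hilbert space, there are random signs $\sigma_i,\tau_j$ such that
\begin{equation}\label{eq:GT}
\forall\, i,j,\qquad \EE[\sigma_i\tau_j]=\frac{\langle x_i,y_j\rangle}{K}.
\end{equation}
The least such $K$ is the Grothendieck constant $K_G$; it does not change if only unit vectors are allowed. Its value is unknown. After rapid recent progress~\cite{LSX26,SLX26,Pen26}, the estimate
\begin{equation}\label{eq:HJM}
1.773\le K_G\le 1.7799
\end{equation}
was proved with computer assistance by Heilman, Jones and Malavolta~\cite[Theorem~1.1]{HJM26}.

Hyperplane rounding~\cite{GW95} produces the correlation $\frac2\pi\arcsin\langle x_i,y_j\rangle$, and so does the slowed-down sticky Brownian motion of~\cite{EN19}. This is enough for MAXCUT. For matrices with entries of both signs, the nonlinear terms of the arcsine must be dealt with. Krivine~\cite{Kri77} cancelled them by first moving the vectors to a sum of tensor powers, and conjectured that the resulting bound $\pi/(2\log(1+\sqrt2))$ equals $K_G$. This was refuted in~\cite{BMMN13}, by means of partitions of the plane. Naor and Regev~\cite{NR14} then showed that Krivine's method with random partitions of $\R^k$ comes within a factor $1+O(1/k)$ of $K_G$.

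Two questions remain. Can Krivine's conjecture be repaired by moving to a suitable finite dimension and choosing the right partitions? And is the preprocessing needed for the exact identity~\eqref{eq:GT} in the first place? We answer the first question negatively under a nondegeneracy assumption on the preprocessing, and we answer the second one in every dimension.

\subsection{Krivine schemes}
We use the following form of the method, from~\cite{BMMN13,NR14}.
\begin{itemize}
\item{\bf Partitions.} One is given $k\in\N$ and a probability measure $\mu$ on pairs of odd measurable functions $f,g:\R^k\to\{-1,1\}$, regarded as elements of $L_2(\gamma_k)$. Write $H_{f,g}(t)=\EE[f(X)g(Y)]$ for a $t$-correlated pair $(X,Y)$, and $H_\mu=\int H_{f,g}\ud\mu$.
\item{\bf Preprocessing.} One is given a real series $p(t)=\sum_{n\text{ odd}}a_nt^n$ with $\sum_n|a_n|\le1$. Unit vectors $x,y$ are replaced by $\bigoplus_n\sqrt{|a_n|}\,x^{\otimes n}$ and $\bigoplus_n\sign(a_n)\sqrt{|a_n|}\,y^{\otimes n}$, padded to unit length in two new orthogonal directions. The resulting vectors satisfy $\langle x',y'\rangle=p(\langle x,y\rangle)$.
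\item{\bf Output.} Sample $(f,g)$ from $\mu$ and a standard Gaussian matrix $G$ with $k$ rows. Assign the sign $f(Gx')$ to $x$ and the sign $g(Gy')$ to $y$.
\end{itemize}
We say that $(\mu,p)$ is a \emph{$k$-dimensional Krivine scheme of quality $K\in(0,\infty)$} if $H_\mu(p(t))=t/K$ for all $t\in[-1,1]$. In that case~\eqref{eq:GT} holds, so $K\ge K_G$. We call the scheme \emph{gapless} if $a_n\ne0$ for all but finitely many odd $n$, and both signs occur among the $a_n$. Krivine's scheme, for which $p(t)=\sin(t\log(1+\sqrt2))$, is gapless.

\begin{theorem}\label{thm:gapless}
For every $k\in\N$, every gapless $k$-dimensional Krivine scheme has quality strictly larger than $K_G$.
\end{theorem}

The main theorem of~\cite{BMMN13} is the case $k=1$, $f=g=\sign$. Its proof perturbs that explicit scheme. Here the partitions are arbitrary, so we argue through a dual certificate instead. A preprocessed scheme has access to many Gaussians but uses only one linear combination of them. If it were optimal, then none of the other combinations could help, and we show that this forces the certificate to satisfy a linear recurrence. The few remaining candidates are excluded using~\eqref{eq:HJM} and the following result on K\"onig's bilinear form~\cite[Theorem~1.3]{LSX26}: there are $m\in\N$ and measurable $f,g:\R^m\to\{-1,1\}$ with
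\begin{equation}\label{eq:Konig}
\Im H_{f,g}(i)>0.59.
\end{equation}
(The quantity $\Im H_{f,g}(i)$ is the normalized K\"onig value of $(f,g)$; see~\cite{BMMN13}.) These are the only two numerical results that we quote.

\begin{remark}
The nonvanishing of the coefficients is a generic condition. Indeed, $p(t)=H_\mu^{-1}(t/K)$. If $\mu$ is mixed with hyperplane rounding in proportions $1-\theta$ and $\theta$, then each odd Taylor coefficient of the inverse function is rational in $\theta$ and is nonzero at $\theta=1$. So, none of them vanishes unless $\theta$ belongs to a countable set. Nevertheless, the hypothesis is a real restriction: it excludes every polynomial $p$.
\end{remark}

\subsection{Rounding without preprocessing}
At the opposite extreme is $p(t)=t$, where the signs are functions of $k$ Gaussian projections of the original vectors. Such roundings were known to give~\eqref{eq:GT} up to a small error; see~\cite{RS09,HJM26} and~\cite[Theorem~1]{EN19}. The exact identities of~\cite{Kri77,BMMN13,NR14} use tensor powers. The next theorem removes both the error and the tensor powers.

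\begin{theorem}\label{thm:exact}
A $k$-dimensional Krivine scheme with $p(t)=t$ and finite quality exists if and only if $k\ge2$. As $k\to\infty$, there are such schemes of quality $\big(1+\frac1k+O(\frac1{k^2})\big)K_G$.
\end{theorem}

\begin{remark}
A discrete-time Krivine diffusion in the sense of~\cite{EN19} can record $k$ projections in $k$ small increments, and then leave $(-1,1)$ on the side prescribed by $f$. Consequently, \cite[Theorem~1]{EN19} holds with $O(1/\eps)$ steps and with no additive error term.
\end{remark}

\section{Proof of Theorem~\ref{thm:gapless}}

Suppose for contradiction that $(\mu,p)$ is gapless and has quality $K_G$.

\subsection{The dual functional}
Let $\W$ be the Banach algebra of complex power series $h=\sum_{n\ge0}h_nt^n$ with norm $\|h\|=\sum_n|h_n|$. Its maximal ideal space is the closed unit disc $\overline{\mathbb D}$. Let $\mathcal C$ be the set of real odd $h\in\W$ such that, for any finitely many unit vectors $x_i,y_j$, there are random signs with $\EE[\sigma_i\tau_j]=h(\langle x_i,y_j\rangle)$. By independent rounding, we may equally allow $\sigma_i,\tau_j\in[-1,1]$. If a real $h\in\W$ can be realized in this way, then so can $-h(-t)$, and hence the odd part of $h$ lies in $\mathcal C$.

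The set $\mathcal C$ is convex. By preprocessing and~\eqref{eq:GT}, it contains every real odd $h$ with $\|h\|\le1/K_G$. It does not contain $\lambda t$ for $\lambda>1/K_G$. The Hahn--Banach theorem therefore provides a supporting functional at $t/K_G$, which we can normalize so that
\begin{equation}\label{eq:L}
L(h)=\sum_{n\text{ odd}}q_nh_n,\qquad q_1=1,\qquad q_n\in[-1,1],\qquad\text{and}\qquad \forall\, h\in\mathcal C,\quad L(h)\le\frac1{K_G}.
\end{equation}
The same formula defines $L$ on all of $\W$. Since each $H_{f,g}\circ p$ lies in $\mathcal C$ and their average is $t/K_G$,
\begin{equation}\label{eq:tight}
L(H_{f,g}\circ p)=\frac1{K_G}\qquad\text{for $\mu$-almost every }(f,g).
\end{equation}
Fix a pair $(f,g)$ that satisfies~\eqref{eq:tight}.

\subsection{A stationarity identity}
Let $S=\{n:\ a_n\ne0\}$. For $n\in S$ put $\eps_n=\sign(a_n)$ and $e_n(t)=\eps_nt^n$. Note that $1\in S$, because $H_\mu'(0)a_1=1/K_G$. If $p(t_0)=\pm1$ for some $t_0\in\overline{\mathbb D}$, then equality in the triangle inequality forces all the numbers $a_nt_0^n$, $n\in S$, to be real and of one sign. Taking $n=1$ shows that $t_0$ is real, so all the nonzero $a_n$ have one sign, contrary to our hypothesis. Hence
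\[
s=1-p^2\in\W\qquad\text{satisfies}\qquad \Re s(t)>0\quad\text{for all } t\in\overline{\mathbb D}.
\]

Consider the heat extension of $g$, namely
\[
u(\rho,w)=(2\pi\rho)^{-k/2}\int_{\R^k}g(x)\exp\Big(-\frac1{2\rho}\sum_{r=1}^k(w_r-x_r)^2\Big)\ud x\qquad(\Re\rho>0,\ w\in\C^k).
\]
It is holomorphic, and it is odd in $w$. We will repeatedly use the following fact:
\begin{equation}\label{eq:nonpoly}
\text{if }\Re\rho>0,\text{ then }u(\rho,\cdot)\text{ is not a polynomial.}
\end{equation}
Otherwise the distribution $e^{-\rho|\xi|^2/2}\widehat g(\xi)$, and therefore $\widehat g$, would be supported at the origin. Then $g$ would be a bounded odd polynomial, which is impossible since $|g|=1$.

Write $u(\rho,w)=\sum_\beta u_\beta(\rho)w^\beta$. By the holomorphic functional calculus and Cauchy's estimates, $u_\beta(s)\in\W$ and $\|u_\beta(s)\|\le C_RR^{-|\beta|}$ for every $R>0$. Thus $\zeta\mapsto u(s,\zeta)$ is an entire map from $\W^k$ to $\W$ that is bounded on bounded sets.

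\begin{lemma}\label{lem:stationary}
If $(y_n)_{n\in S}$ is a finitely supported family in $\R^k$ with $\sum_ny_n=0$, then
\begin{equation}\label{eq:stationary}
L\Big[u\Big(s,\sum_ne_ny_n\Big)\Big]=0.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in(-1,1)$, let $(Z_n,Z_n')$, $n\in S$, be independent $t^n$-correlated pairs. Put
\[
X=\sum_n\sqrt{|a_n|}\,Z_n+\sqrt{1-\|p\|}\,\xi,\qquad Y=\sum_n\eps_n\sqrt{|a_n|}\,Z'_n+\sqrt{1-\|p\|}\,\xi',
\]
where $\xi,\xi'$ are further independent standard Gaussian vectors. If $F$ is a square integrable function of $(Z_n)_{n\in S}$ and $\xi$, then the Hermite expansion and Cauchy--Schwarz show that $K_F(t)=\EE[Fg(Y)]$ belongs to $\W$, with $\|K_F\|\le\|F\|_2$. If $|F|\le1$, then the odd part of $K_F$ lies in $\mathcal C$: take $Z_n$ and $Z_n'$ to be Gaussian projections of $x_i^{\otimes n}$ and $y_j^{\otimes n}$.

Set $\zeta=\sum_ne_ny_n$ and $N=\sum_n\langle y_n,Z_n\rangle/\sqrt{|a_n|}$. Then $\EE[NX]=0$ and $\EE[NY]=\zeta(t)$. Let $M=\exp(N-\EE[N^2]/2)$, and let $B\subset\R^k$ be a bounded Borel set. Apply~\eqref{eq:L} and~\eqref{eq:tight} with
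\[
F=f(X)\Big(1-\mathbf 1_B(X)\frac{\min\{M,T\}}T\Big).
\]
Multiplying by $T$ and letting $T\to\infty$, we get $L(K_{f(X)\mathbf 1_B(X)M})\ge0$. Tilting by $M$ shifts $Y$ by $\zeta(t)$ and leaves $X$ unchanged, so this inequality reads
\[
\int_Bf(x)\,v(x)\ud\gamma_k(x)\ge0,\qquad\text{where}\qquad v(x)=L\big[u(s,px+\zeta)\big].
\]
As $B$ is arbitrary, $fv\ge0$ almost everywhere. The function $v$ is continuous. Since $f$ is odd, it takes both signs on sets of positive measure in every neighborhood of the origin. Hence $v(0)=0$.
\end{proof}

\subsection{The dual functional satisfies a recurrence}
Let $V$ be the real span of $\{e_n-e_{n'}:\ n,n'\in S\}$, and let $V^2$ be the span of the products of two elements of $V$. Consider the closed ideal
\[
I=\{b\in\W:\ L(bh)=0\text{ for all }h\in\W\}.
\]

\begin{lemma}\label{lem:ideal}
Let $\zeta\in V$, and let $R$ be a polynomial such that $Rh\in V^2$ for every real even polynomial $h$. Then $R\zeta^M\in I$ for some $M\in\N$.
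\end{lemma}

\begin{proof}
For odd $m\ge3$ and $y\in\R^k$, put $G_{m,y}=(\partial_y^mu)(s,0)$, the $m$th derivative in the direction $y$. This is an even element of $\W$. Given $\zeta_1,\ldots,\zeta_m\in V$, Lemma~\ref{lem:stationary} says that $L[u(s,\sum_r\tau_r\zeta_ry)]=0$ for all $\tau\in\R^m$. Differentiating once in each $\tau_r$ at the origin gives
\[
L(\zeta_1\cdots\zeta_mG_{m,y})=0.
\]
Hence $L(R\zeta^{m-2}G_{m,y}h)=0$ for even polynomials $h$. The same holds for odd $h$ by parity, so $R\zeta^{m-2}G_{m,y}\in I$.

By~\eqref{eq:nonpoly} and the oddness of $u$ in $w$, the functions $G_{m,y}$ have no common zero in $\overline{\mathbb D}$. They therefore lie in no maximal ideal of $\W$, and so finitely many of them generate the unit ideal. The lemma follows.
\end{proof}

We claim that a nonzero $R$ as in Lemma~\ref{lem:ideal} exists. Choose $n_0$ so that $S$ contains every odd $n\ge n_0$. On the real span of the corresponding monomials, define a linear functional by $\ell(t^n)=\eps_n$. Then $\ker\ell\subset V$. Choose linearly independent $\zeta_1,\zeta_2\in\ker\ell$, and consider the two functionals $h\mapsto\ell(\zeta_1h)$ and $h\mapsto\ell(\zeta_2h)$ on real even polynomials. If they are linearly dependent, then some nonzero $\zeta\in V$ satisfies $\zeta h\in V$ for all such $h$, and we take $R=\zeta^2$. Otherwise, each $h$ splits as $h_1+h_2$ with $\ell(\zeta_1h_1)=\ell(\zeta_2h_2)=0$, and we take $R=\zeta_1\zeta_2$.

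Thus $I$ contains a nonzero polynomial, which means that the bounded sequence $(q_n)$ satisfies a linear recurrence with constant coefficients. Consequently, for odd $n$,
\begin{equation}\label{eq:split}
q_n=q_n^0+\sum_{j=1}^J\alpha_jz_j^n,\qquad\text{where}\qquad \lim_{n\to\infty}q_n^0=0,\quad \alpha_j\ne0,\quad |z_j|=1,
\end{equation}
the squares $z_j^2$ are distinct, and possibly $J=0$. The two parts of this decomposition are uniquely determined, so both are real. Write $L=L_0+L_1$ accordingly. For odd $h$ we have $L_1(h)=\sum_j\alpha_jh(z_j)$.

\subsection{Locating the frequencies}
Choose odd integers $N_r\to\infty$ such that $z_j^{N_r}\to\omega_j$ for every $j$, and $\eps_{N_r+2l}\to\delta_l$ for every $l\ge0$. Put $E_{jl}=\omega_j\delta_lz_j^{2l}$.

Let $(y_n)_{n\in S}$ and $(y_l')_{l\ge0}$ be finitely supported families in $\R^k$ with $\sum_ny_n+\sum_ly_l'=0$. Apply Lemma~\ref{lem:stationary}, placing $y_l'$ at the index $N_r+2l$. The vectors $y_l'$ change the argument of $L$ by an element of $t^{N_r}\W$ whose norm is bounded independently of $r$. Their effect on $L_0$ therefore vanishes as $r\to\infty$, and we obtain
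\begin{equation}\label{eq:limit}
L_0\Big[u\Big(s,\sum_ne_ny_n\Big)\Big]+\sum_{j=1}^J\alpha_j\,u\Big(s(z_j),\sum_ne_n(z_j)y_n+\sum_lE_{jl}y_l'\Big)=0.
\end{equation}

First take all the $y_n$ to be zero, so that the first term disappears. By analyticity, the identity then holds for complex $y_l'$ as well. Let $\lambda_j(c)=\sum_lE_{jl}c_l$, regarded as a linear form on finitely supported complex sequences with sum zero.

Each $\lambda_j$ is either zero, or is a nonzero multiple of $\lambda_{j'}$ for some $j'\ne j$. Indeed, otherwise for each $j'\ne j$ we could choose a sequence $c^{j'}\in\ker\lambda_{j'}\setminus\ker\lambda_j$. Differentiate~\eqref{eq:limit} once in each of the directions $(c^{j'}_lv_{j'})_{l\ge0}$, with arbitrary $v_{j'}\in\R^k$. Only the $j$th term survives, so all the derivatives of $u(s(z_j),\cdot)$ of order $J-1$ vanish. This contradicts~\eqref{eq:nonpoly}.

If $\lambda_j=0$, then $\delta_lz_j^{2l}$ is constant. So $z_j^2=\pm1$ and $\delta_{l+1}=z_j^2\delta_l$ for all $l$.

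In the other case, write $w=z_j^2$ and $w'=z_{j'}^2$. There is $c\ne0$ such that $\delta_l(w^l-cw'^{\,l})$ is constant. Then $|1-c(w'/w)^l|$ is constant, which forces $w'=-w$ and $c\in i\R$. Comparing $l=0$ with $l=1$ shows that $w=\pm(1-c)/(1+c)$ is not real. Comparing $l$ with $l+2$ gives $\delta_{l+2}w^2=\delta_l$. Hence $w=\pm i$ and $\delta_{l+2}=-\delta_l$ for all $l$.

These three patterns for $(\delta_l)$ are mutually exclusive. Replacing $z_j$ by $-z_j$ where necessary, we are left with the following cases.
\begin{itemize}
\item[(a)] $J=0$.
\item[(b)] $J=1$ and $z_1\in\{1,i\}$.
\item[(c)] $J=2$, $z_1=\overline{z_2}=e^{i\pi/4}$ and $\alpha_2=\overline{\alpha_1}$.
\end{itemize}
In cases (b) and (c), abbreviate $z=z_1$, $\alpha=\alpha_1$ and $E_l=E_{1l}$. We claim that
\begin{equation}\label{eq:match}
\forall\, n\in S,\qquad e_n(z)\in\{E_0,E_1\}.
\end{equation}

In case (b), both $e_n(z)$ and $E_0=E_1$ belong to $\{-z,z\}$. If~\eqref{eq:match} fails for $n$, then~\eqref{eq:limit} with $y_n=y=-y_0'$ gives
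\begin{equation}\label{eq:mismatch}
\forall\, y\in\R^k,\qquad L_0[u(s,e_ny)]=\alpha\,u(s(z),2E_0y).
\end{equation}
The left side tends to zero as $n\to\infty$, so by~\eqref{eq:nonpoly} there are only finitely many such $n$. For all large odd $n$ we thus have $e_n-e_{n+2}=\eps_nt^n(1-z^2t^2)$. Apply Lemma~\ref{lem:ideal} with $\zeta=t^n(1-z^2t^2)$ for one sufficiently large odd $n$, and with $R=\zeta^2$. It shows that $I$ contains a power of $\zeta$, so $q^0$ is finitely supported. The left side of~\eqref{eq:mismatch} is then a polynomial in $y$. By~\eqref{eq:nonpoly} again, \eqref{eq:match} cannot fail for any $n$.

In case (c) we have $E_1=\pm iE_0$. If~\eqref{eq:match} fails for $n$, then $E_0,E_1,e_n(z)$ are distinct points of the unit circle, so they are not collinear. Hence
\[
w=(e_n(z)-E_0)y+(E_1-E_0)y'
\]
ranges over all of $\C^k$ as $y,y'$ range over $\R^k$. Use~\eqref{eq:limit} with $y_n=y$, $y_1'=y'$ and $y_0'=-y-y'$. It shows that $\Re(\alpha u(s(z),w))$ does not depend on $y'$. So, each of the entire functions $\alpha(E_1-E_0)\partial_{w_r}u(s(z),w)$ has zero real part, and is therefore constant. This contradicts~\eqref{eq:nonpoly} and completes the proof of~\eqref{eq:match}.

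\subsection{Conclusion}
Let $(y_n)_{n\in S}$ now be an arbitrary finitely supported family. In cases (b) and (c), \eqref{eq:match} allows us to cancel each $y_n$ by adding $-y_n$ to the matching one of $y_0',y_1'$. This makes the sum over $j$ in~\eqref{eq:limit} vanish. In case (a) that sum is absent. In every case, we get
\[
L_0\Big[u\Big(s,\sum_ne_ny_n\Big)\Big]=0.
\]
Take $y_n=|a_n|x$ for $n\le N$ and let $N\to\infty$. It follows that $L_0[u(s,px)]=0$ for every $x\in\R^k$. Integrate this against $f\ud\gamma_k$ over a ball, and let the radius tend to infinity, using the bound $\|K_F\|\le\|F\|_2$. The result is $L_0(H_{f,g}\circ p)=0$. The decomposition~\eqref{eq:split} does not depend on $(f,g)$, so we may average over $\mu$ to obtain
\begin{equation}\label{eq:L1}
L_0(t)=0\qquad\text{and}\qquad L_1(t)=1.
\end{equation}

This rules out (a). Case (b) with $z=1$ is impossible too, since~\eqref{eq:match} would then say that all the $\eps_n$ are equal.

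For the remaining cases, note that if $h\in\mathcal C$, then $h(t^N)\in\mathcal C$ for every odd $N$. Let $N\to\infty$ along integers congruent to $1$ modulo $8$. By~\eqref{eq:L} and~\eqref{eq:HJM},
\begin{equation}\label{eq:valid}
\forall\, h\in\mathcal C,\qquad L_1(h)\le\frac1{K_G}<0.5641.
\end{equation}

In case (b) with $z=i$, \eqref{eq:L1} gives $L_1(h)=h(i)/i$. Applying~\eqref{eq:valid} to the odd part of the correlation function in~\eqref{eq:Konig} yields a contradiction.

In case (c), \eqref{eq:L1} shows that for some $c\in\R$ and every real odd $h$,
\[
L_1(h)=\frac{(1-c)\Re h(z)+(1+c)\Im h(z)}{\sqrt2}.
\]
The functions $h_1(t)=\frac2\pi\arcsin t$ and $h_2(t)=\frac2\pi\arcsin\frac{7t-t^3}8$ belong to $\mathcal C$. For $w$ in the first quadrant,
\[
\arcsin w=\arcsin\frac{|w+1|-|w-1|}2+i\operatorname{arcosh}\frac{|w+1|+|w-1|}2.
\]
To four decimals, this gives $\arcsin z=0.5719+0.7643\,i$ and $\arcsin\frac{7z-z^3}8=0.6321+0.6174\,i$. So $L_1(h_1)$ increases with $c$ and $L_1(h_2)$ decreases with $c$. At $c=-0.4$ they exceed $0.566$ and $0.565$, respectively. Hence one of them violates~\eqref{eq:valid}, whatever the value of $c$. \qed

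\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

It will suffice to find bounded Hilbert space-valued functions with a linear correlation.

\begin{lemma}\label{lem:vector}
Suppose that $U,U':\R^k\to\ell_2$ are measurable, that $\|U(x)\|^2,\|U'(x)\|^2\le\Lambda$ for all $x$, and that $\EE\langle U(X),U'(Y)\rangle=t$ for every $t\in(-1,1)$ and every $t$-correlated pair $(X,Y)$. Then there is a $k$-dimensional Krivine scheme with $p(t)=t$ and quality $\Lambda K_G$.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the projection onto the Hermite polynomials of degree $n$. The hypothesis says that $\langle\Pi_nU,\Pi_nU'\rangle=\mathbf 1_{n=1}$. Approximate $U,U'$ in $L_2(\gamma_k)$ by finitely valued functions with the same bound, and apply~\eqref{eq:GT} to their values. This gives probability measures $\mu_r$ on pairs of sign functions such that
\[
\forall\, n\ge0,\qquad\lim_{r\to\infty}\int\langle\Pi_nf,\Pi_ng\rangle\ud\mu_r=\frac{\mathbf 1_{n=1}}{\Lambda K_G}.
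\]
The unit ball of $L_\infty(\gamma_k)$ is compact and metrizable in the weak$^*$ topology. Each integrand is continuous on the square of this ball, because $\Pi_n$ has finite rank. A subsequential limit of the $\mu_r$ is therefore a measure on pairs of $[-1,1]$-valued functions whose correlation is $t/(\Lambda K_G)$.

Passing to odd parts does not change this correlation. Finally, let $\sigma(x)=\sign(x_1)$. Replace $f$ by $\sigma\cdot\sign(\sigma f-\theta)$, where $\theta$ is uniform on $[-1,1]$, and treat $g$ in the same way with an independent threshold. The new functions are odd and sign-valued, and their means are $f$ and $g$.
\end{proof}

\subsection{One projection does not suffice}
When $k=1$, the formula for the bivariate Gaussian density extends $H_\mu$ holomorphically to the strip $|\Re t|<1$. For $\tau>0$ and $A=1+\tau^2$, it gives
\[
H_{f,g}(i\tau)=\frac1{2\pi\sqrt A}\iint_{\R^2} f(x)e^{-\frac{x^2}{2A}}\,g(y)e^{-\frac{y^2}{2A}}\,e^{\frac{i\tau xy}A}\ud x\ud y.
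\]
By Plancherel's theorem and Cauchy--Schwarz,
\[
|H_{f,g}(i\tau)|\le\frac1{2\pi\sqrt A}\cdot\sqrt{\frac{2\pi A}\tau}\cdot\sqrt{\pi A}=\sqrt{\frac{1+\tau^2}{2\tau}}.
\]
Thus $H_\mu(i\tau)=O(\sqrt\tau)$ as $\tau\to\infty$, and $H_\mu$ cannot be a nonzero multiple of $t$.

\subsection{Two projections suffice}
Let $k=2$. For a $t$-correlated pair, $|X+Y|^2$ and $|X-Y|^2$ are independent exponential variables whose means are in the ratio $(1+t):(1-t)$. Hence $\EE[\sign\langle X,Y\rangle]=t$. If $\xi,\xi'$ are further independent standard Gaussian vectors, then by homogeneity
\begin{equation}\label{eq:noisy}
\forall\, a,b>0,\qquad\EE\big[\sign\langle X+\sqrt a\,\xi,Y+\sqrt b\,\xi'\rangle\big]=\frac t{\sqrt{(1+a)(1+b)}}.
\end{equation}
Identify $\R^2$ with $\C$ and put $\varphi_m(x)=(x/|x|)^m$. We have the Fourier expansion
\begin{equation}\label{eq:square}
\sign\langle x,y\rangle=\frac4\pi\sum_{m\text{ odd}}\frac{(-1)^{(m-1)/2}}m\Re\big(\varphi_m(x)\overline{\varphi_m(y)}\big),
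\end{equation}
whose partial sums are uniformly bounded. Its coefficients are not absolutely summable, so Lemma~\ref{lem:vector} does not apply to it directly. However, by~\eqref{eq:noisy} we may take a difference of two noise levels without losing linearity, and this localizes the $m$th term to the region where $|x|$ is of order $m$.

Specifically, put $P_a\varphi(x)=\EE[\varphi(x+\sqrt a\,\xi)]$ and $\psi_m=P_1\varphi_m-P_3\varphi_m$. For $a\ge1$ the function $P_a\varphi_m$ is $1$-Lipschitz, and $P_a\varphi_m(e^{i\theta}x)=e^{im\theta}P_a\varphi_m(x)$. Differentiating in $\theta$ gives $|P_a\varphi_m(x)|\le|x|/m$. Also, $|\varphi_m(x+v)-\varphi_m(x)|\le2m|v|/|x|$ and $\EE|\xi|=\sqrt{\pi/2}$. Therefore
\[
|\psi_m(x)|\le\min\Big\{\frac{2|x|}m,\frac{7m}{|x|}\Big\},
\]
and consequently
\[
\sum_{m\ge1}\frac{|\psi_m(x)|^2}m\le\sum_{m\le|x|}\frac{49m}{|x|^2}+\sum_{m>|x|}\frac{4|x|^2}{m^3}\le55.
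\]
By~\eqref{eq:noisy}, \eqref{eq:square} and dominated convergence,
\[
\EE\bigg[\frac4\pi\sum_{m\text{ odd}}\frac{(-1)^{(m-1)/2}}m\Re\big(\psi_m(X)\overline{\psi_m(Y)}\big)\bigg]=\Big(\frac1{\sqrt2}-\frac12\Big)^2t.
\]
Lemma~\ref{lem:vector} now applies to suitable multiples of $(\psi_m/\sqrt m)_{m\text{ odd}}$ and $((-1)^{(m-1)/2}\psi_m/\sqrt m)_{m\text{ odd}}$.

\subsection{Many projections}
Let $k\ge3$ and $a=k/2$, and let $(b)_j$ denote the rising factorial. By the addition theorem, an orthonormal basis of the spherical harmonics of degree $m$ defines, after normalization, a map $\Phi_m$ from $\mathbb S^{k-1}$ to the unit sphere of a Euclidean space. We extend it to be homogeneous of degree zero.

Expand $\Phi_m$ in the Hermite components $|x|^mL_r^{(m+a-1)}(|x|^2/2)\Phi_m(x)$, which have degree $m+2r$. The Laguerre integrals
\[
\int_0^\infty v^{\beta-1}L_r^{(\nu)}(v)e^{-v}\ud v=\frac{\Gamma(\beta)(\nu+1-\beta)_r}{r!},\qquad \int_0^\infty v^{\nu}L_r^{(\nu)}(v)^2e^{-v}\ud v=\frac{\Gamma(\nu+1+r)}{r!},
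\]
with $\beta=a+m/2$ and $\nu=a+m-1$, then give
\begin{equation}\label{eq:Bm}
B_m(t)=\EE\langle\Phi_m(X),\Phi_m(Y)\rangle=\frac{\Gamma(a+m/2)^2}{\Gamma(a)\Gamma(a+m)}\sum_{r\ge0}\frac{(m/2)_r^2}{r!\,(a+m)_r}\,t^{m+2r}.
\end{equation}
By Parseval's identity, $\|B_m\|=1$. Define
\[
\kappa_j=\frac{(a+2j)\,(1/2)_j^2\,\Gamma(a)\Gamma(a+j)}{j!\,\Gamma(a+j+1/2)^2}\qquad\text{and}\qquad\Lambda_k=\sum_{j\ge0}\kappa_j.
\]
Stirling's formula gives $\kappa_j=O_k(j^{-k/2})$, so $\Lambda_k<\infty$.

We claim that $\sum_j(-1)^j\kappa_jB_{2j+1}(t)=t$. By~\eqref{eq:Bm}, the coefficient of $t^{2n+1}$ in this sum equals
\[
\frac{(1/2)_n^2}{n!}\sum_{j=0}^n(-1)^j\binom nj\frac{a+2j}{(a+j)_{n+1}}.
\]
This is $1$ for $n=0$. For $n\ge1$, the $j$th summand is $D_j-D_{j+1}$, where $D_j=(-1)^j\binom{n-1}{j-1}/(a+j)_n$. Since $D_0=D_{n+1}=0$, the sum vanishes, and the claim follows.

Apply Lemma~\ref{lem:vector} to $U=\bigoplus_j\sqrt{\kappa_j}\,\Phi_{2j+1}$ and $U'=\bigoplus_j(-1)^j\sqrt{\kappa_j}\,\Phi_{2j+1}$. We obtain a scheme with $p(t)=t$ and quality $\Lambda_kK_G$.

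It remains to estimate $\Lambda_k$. Stirling's formula gives $\kappa_0=1+\frac1{2k}+O(k^{-2})$ and $\kappa_1=\frac1{2k}+O(k^{-2})$. For $j\ge2$ and $a\ge3$,
\[
\frac{\kappa_j}{\kappa_0}=\Big(1+\frac{2j}a\Big)\frac{(1/2)_j^2\,(a)_j}{j!\,(a+1/2)_j^2}\le\frac{(1+2j)(1/2)_j}{(a+1/2)_j}\le\frac1{a^2}\cdot\frac{(1+2j)(1/2)_j}{(11/2)_{j-2}}.
\]
The last fraction is $O(j^{-2})$ and does not depend on $a$. Hence $\Lambda_k=1+\frac1k+O(k^{-2})$. \qed

\end{document}
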